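\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bk}{\boldsymbol{\kappa}}
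\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\oo}{\mathrm o}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Canonical systems for anti-linear operators]{Canonical systems and a de~Branges theorem for self-adjoint anti-linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every self-adjoint anti-linear operator with a distinguished cyclic vector is represented by exactly one normalised canonical system $\Omega\ov{u}'=Hf$ with a Hermitian $2\times2$ Hamiltonian $H$. Neither boundedness nor existence of moments is assumed. Step Hamiltonians give the tridiagonalisation theorem of Pushnitski and \v{S}tampach, and they lead to a description of all spectral data belonging to an arbitrary complex Jacobi matrix. These results follow from an anti-linear version of de~Branges' inverse spectral theorem. Its uniqueness part is proved by applying Carleman's method to the singular values of entire matrix functions.
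\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Pushnitski and \v{S}tampach \cite{PS2} established a one-to-one correspondence between the following objects:
\begin{enumerate}[(1)]
\item bounded symmetric anti-linear operators on an infinite-dimensional Hilbert space with a distinguished cyclic unit vector, up to unitary equivalence;
\item pairs $(\nu,\psi)$, where $\nu$ is a probability measure on $[0,\infty)$ with bounded infinite support and $\psi$ is a complex function on $(0,\infty)$ with $\abs{\psi}\leq1$;
\item bounded Jacobi matrices with parameters $a_n>0$ and $b_n\in\bbC$.
\end{enumerate}
The passage from (1) to (2), the functional model, extends easily to unbounded operators. The passage to (3), tridiagonalisation, does not. Eichinger, Luki\'c and Young \cite{ELY} extended the correspondence between (2) and (3) to proper Jacobi matrices, i.e.\ to those whose minimal and maximal operators coincide. Beyond this class there are two obstacles. If some moment of $\nu$ is infinite, there is no Jacobi matrix at all. If all moments are finite, the Jacobi matrix need not determine $(\nu,\psi)$.

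The purpose of this paper is to obtain the correspondence for \emph{all} self-adjoint anti-linear operators and \emph{all} cyclic vectors. To achieve this we enlarge the class (3) to a class of canonical systems.

\subsection{Linear self-adjoint case}
Throughout the paper,
\[
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Pi_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\Pi_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Let $H\not\equiv\Pi_2$ be a measurable function on $(0,\infty)$ whose values are \emph{real} positive semi-definite $2\times2$ matrices of trace one. For non-real $z$, the equation $\Omega u'=zHu$ has a unique solution with $u_2(0)=1$ and $\int_0^\infty u^*Hu\,\dd x<\infty$. The Weyl function is $m(z)=u_1(0)$.

\begin{proposition}[de~Branges \cite{dB}]\label{prp.dB}
The map $H\mapsto m$ is a bijection onto the set of all analytic functions in the upper half-plane with $\Im m\geq0$.
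\end{proposition}

Modern accounts are given in \cite{Rem,Rom}. Real Jacobi matrices correspond to piecewise constant $H$ of rank one, see \cite{Kats}. We do not use Proposition~\ref{prp.dB}; it will come out as a special case.

\subsection{The anti-linear set-up}
Let $\calH$ be a separable Hilbert space, of finite or infinite dimension, with the inner product linear in the first argument. The adjoint of a densely defined anti-linear operator $B$ is determined by $\jap{Bx,y}=\jap{B^*y,x}$, and $B$ is \emph{self-adjoint} if $B=B^*$. For bounded operators this is the symmetry condition of \cite{PS2}. If $B$ is self-adjoint, then $B^2$ is a non-negative self-adjoint linear operator, and
\begin{equation}\label{a1}
B=\calC\abs{B}=\abs{B}\calC,\qquad \abs{B}=\sqrt{B^2},
\end{equation}
with a conjugation $\calC$ that commutes with the spectral projections of $\abs{B}$; see \cite[Section~3]{Sch}.

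We call a unit vector $\delta$ \emph{cyclic} for $B$ if the vectors
\begin{equation}\label{a2}
f(\abs{B})\delta,\quad Bf(\abs{B})\delta,\qquad f\in C_c(\bbR)\text{ real-valued},
\end{equation}
span a dense subspace of $\calH$. By the Weierstrass theorem, this agrees with the definition in \cite{PS2} when $B$ is bounded. We do not require $\delta\in\Dom B$.

\subsection{Informal description of main results}
We consider the equation $\Omega\ov{u}'=Hf$, where $H\geq0$ is now allowed to have \emph{complex} entries. It defines a self-adjoint anti-linear operator $B_H:u\mapsto f$.

\textbf{Theorem~\ref{thm1}} says that every pair $(B,\delta)$ is unitarily equivalent to $B_H$, with a standard cyclic vector, for exactly one normalised $H$. It is deduced from \textbf{Theorem~\ref{thm2}}, the anti-linear counterpart of Proposition~\ref{prp.dB}, which covers infinite measures $\nu$ as well. \textbf{Theorem~\ref{thm3}} locates Jacobi matrices in this picture. It parametrises all spectral data with given Jacobi parameters, and it determines when $(B,\delta)$ can be tridiagonalised.

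The theorems are stated in Section~\ref{sec.b}. Section~\ref{sec.c} treats the direct problem and Section~\ref{sec.d} the existence of $H$. The difficult part is uniqueness. It rests on two lemmas about entire matrix functions, proved in Section~\ref{sec.e}. The proofs are completed in Section~\ref{sec.f}, and Section~\ref{sec.g} contains an example.

\section{The spectral data and canonical systems}\label{sec.b}

\subsection{The spectral data and the functional model}
Following \cite{PS2}, we define the \emph{spectral data} $(\nu,\psi)$ of $(B,\delta)$ by
\[
\jap{f(\abs{B})\delta,\delta}=\int f(s)\dd\nu(s),\qquad
\jap{Bf(\abs{B})\delta,\delta}=\int sf(s)\psi(s)\dd\nu(s)
\]
for real $f\in C_c(\bbR)$. Here $\nu$ is a probability measure on $[0,\infty)$. If $E$ is a spectral projection of $\abs{B}$, then $\abs{\jap{\calC E\delta,\delta}}\leq\norm{E\delta}^2$. Hence, by \eqref{a1}, the function $\psi$ exists, is unique $\nu$-a.e.\ on $(0,\infty)$, and satisfies $\abs{\psi}\leq1$. We put $\psi(0)=1$.

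Given any such pair $(\nu,\psi)$, let $\calM$ consist of those $f\in L^2(\nu;\bbC^2)$ for which $f_2=0$ wherever $\abs{\psi}=1$. The model operator of \cite{PS2} is
\[
(\calB f)(s)=s\begin{pmatrix}\psi(s)&\sqrt{1-\abs{\psi(s)}^2}\\ \sqrt{1-\abs{\psi(s)}^2}&-\ov{\psi(s)}\end{pmatrix}\ov{f(s)},
\]
which we take on the domain $\{f\in\calM: sf\in\calM\}$. The next statement is \cite[Theorem~2.6]{PS2} without the boundedness assumption, and the proof is essentially the same.

\begin{proposition}\label{prp.model}
The operator $\calB$ is self-adjoint, the constant function $\mathbf 1=(1,0)^T$ is cyclic for $\calB$, and the spectral data of $(\calB,\mathbf 1)$ is $(\nu,\psi)$. Every self-adjoint anti-linear $B$ with a cyclic vector $\delta$ and the same spectral data is unitarily equivalent to $\calB$, with $\delta$ corresponding to $\mathbf 1$.
\end{proposition}
\begin{proof}
The operator $\calB$ is the product of multiplication by $s$ and a conjugation commuting with it. So it is self-adjoint, and its spectral data can be read off. If $f\in\calM$ is orthogonal to the vectors \eqref{a2} built from $(\calB,\mathbf 1)$, then $f_1=0$ and $s\sqrt{1-\abs{\psi}^2}f_2=0$, so $f=0$.

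All inner products of the vectors \eqref{a2} are expressed through $(\nu,\psi)$. Matching these vectors for $B$ and for $\calB$ therefore defines a unitary map. It intertwines $f(\abs{B})$ with $f(\abs{\calB})$ and $Bf(\abs{B})$ with $\calB f(\abs{\calB})$. It remains to let $f$ increase to $1$.
\end{proof}

\subsection{Anti-linear canonical systems}
A \emph{Hamiltonian} is a measurable function $H=(h_{jk}):(0,\infty)\to\bbC^{2\times2}$ such that
\[
H(x)=H(x)^*\geq0,\qquad \Tr H(x)=1.
\]
Hamiltonians that agree a.e.\ are identified. An open interval is \emph{indivisible} if $H$ equals a constant rank one projection on it. A point $r>0$ is \emph{regular} if it belongs to no indivisible interval. The Hilbert space $L^2(H)$ consists of $\bbC^2$-valued functions with $\norm{u}^2=\int_0^\infty u^*Hu\,\dd x<\infty$, modulo those of norm zero.

Let $\Gamma_H$ be the set of pairs $(u,f)\in L^2(H)\times L^2(H)$ such that $u$ has a locally absolutely continuous representative on $[0,\infty)$ with
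\begin{equation}\label{b1}
\boxed{\ \Omega\ov{u}'=Hf,\qquad u_2(0)=0.\ }
\end{equation}
We denote by $\Dom B_H$ the set of all such $u$, by $\calH_H$ its closure, and by $B_Hu$ the orthogonal projection of $f$ onto $\calH_H$. We show in Section~\ref{sec.c} that, for $H\not\equiv\Pi_2$, this defines a self-adjoint anti-linear operator in $\calH_H$.

Call $H$ \emph{normalised} if $H=\Pi_1$ on $(0,1)$ and the point $1$ is regular. In this case we put $e_0=\chi_{(0,1)}(1,0)^T$, where $\chi$ stands for the characteristic function of a set.

\begin{theorem}\label{thm1}
Let $B$ be a self-adjoint anti-linear operator in $\calH$ with a cyclic unit vector $\delta$. Then there exist a normalised Hamiltonian $H$ and a unitary map $V:\calH\to\calH_H$ such that $V\delta=e_0$ and $VB=B_HV$. These conditions determine $H$ uniquely. Conversely, $e_0$ is cyclic for $B_H$ for every normalised $H$.
\end{theorem}

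Thus normalised Hamiltonians are in bijection with all pairs $(\nu,\psi)$, where $\nu$ is a probability measure on $[0,\infty)$ and $\abs{\psi}\leq1$.

\subsection{Hermitisation and the Weyl function}\label{sec.b3}
Let $\ov{\calH}$ be the conjugate space of $\calH$. The \emph{hermitisation} of an anti-linear operator $B$ is the linear operator
\[
\bB(x,\ov{y})=(By,\ov{Bx})\quad\text{in }\calH\oplus\ov{\calH}.
\]
Its adjoint is the hermitisation of $B^*$, so $\bB$ is self-adjoint if and only if $B$ is. Assume this, and put $\Delta c=(c_1\delta,c_2\ov{\delta})$ for $c\in\bbC^2$. The functions $(t-z)^{-1}$, $z\notin\bbR$, span a dense subspace of $C_0(\bbR)$, and so do the functions $f(\abs{t})$, $tf(\abs{t})$ with $f$ as in \eqref{a2}. Hence $\delta$ is cyclic if and only if the ranges of $(\bB-z)^{-1}\Delta$ span a dense subspace. From $(\bB-z)^{-1}=(\bB+z)(\bB^2-z^2)^{-1}$ we get
\begin{equation}\label{b2}
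\Delta^*(\bB-z)^{-1}\Delta=M_{\nu,\psi}(z):=\int\begin{pmatrix}z&s\psi(s)\\ s\ov{\psi(s)}&z\end{pmatrix}\frac{\dd\nu(s)}{s^2-z^2}.
\end{equation}
We use the notation $M_{\nu,\psi}$ for any finite measure $\nu$. More generally, let $\calN$ be the class of functions
\begin{equation}\label{b3}
M(z)=\begin{pmatrix}\beta z&\alpha\\ \ov{\alpha}&\beta z\end{pmatrix}
+\int\left\{\frac1{s^2-z^2}\begin{pmatrix}z&s\psi\\ s\ov{\psi}&z\end{pmatrix}
-\frac1{s^2+1}\begin{pmatrix}0&s\psi\\ s\ov{\psi}&0\end{pmatrix}\right\}\dd\nu(s)
\end{equation}
on $\bbC\setminus\bbR$, where $\alpha\in\bbC$, $\beta\geq0$, $\abs{\psi}\leq1$, and $\nu$ is a measure on $[0,\infty)$ with $\int(1+s^2)^{-1}\dd\nu(s)<\infty$. By Stieltjes inversion, $M$ determines $(\alpha,\beta,\nu,\psi)$.

To hermitise \eqref{b1}, write $\widehat{c}=\diag(c,\ov{c})$ for $c\in\bbC$ and introduce the $4\times4$ matrices
\[
\bH=\begin{pmatrix}\widehat{h}_{11}&\widehat{h}_{12}\\ \widehat{h}_{21}&\widehat{h}_{22}\end{pmatrix},\qquad
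\bO=\begin{pmatrix}0&\epsilon\\-\epsilon&0\end{pmatrix}.
\]
We identify a pair $(u,\ov{v})$ with the vector $Y\in\bbC^4$ whose upper and lower halves are $Y^+=(u_1,\ov{v_1})^T$ and $Y^-=(u_2,\ov{v_2})^T$. Then $L^2(\bH)=L^2(H)\oplus\ov{L^2(H)}$, and for $Y=(u,\ov{v})$, $h=(g,\ov{f})$ we have
\begin{equation}\label{b4}
\bO Y'=\bH h\quad\Longleftrightarrow\quad \Omega\ov{u}'=Hf\ \text{ and }\ \Omega\ov{v}'=Hg.
\end{equation}
For $H\not\equiv\Pi_2$ and $z\notin\bbR$, there is a unique $4\times2$ matrix function $\Psi(\cdot,z)$ with columns in $L^2(\bH)$ such that
\begin{equation}\label{b5}
\bO\Psi'=z\bH\Psi,\qquad \Psi(0,z)=\begin{pmatrix}M_H(z)\\ \epsilon\end{pmatrix}
\end{equation}
for some matrix $M_H(z)$; see Lemma~\ref{lma.weyl}. We call $M_H$ the \emph{Weyl function} of $H$.

We write $H_n\to H$ if $\int_0^xH_n\to\int_0^xH$ for all $x$. This is weak-$*$ convergence in $L^\infty$, and it makes the set of Hamiltonians a compact metrisable space. The class $\calN$ is equipped with locally uniform convergence.

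\begin{theorem}\label{thm2}
The map $H\mapsto M_H$ is a bijection, and moreover a homeomorphism, from the set of Hamiltonians $H\not\equiv\Pi_2$ onto $\calN$.
\end{theorem}

\begin{remark*}
1. Multiplying \eqref{b5} by $\diag(\epsilon,\epsilon)$ gives $M_{\ov{H}}=\epsilon M_H\epsilon$. Hence $H$ is real if and only if $\alpha$ and $\psi$ are real. In that case the two entries in the first row of $M_H$ are the odd and the even part of the classical function $m$, and Theorem~\ref{thm2} reduces to Proposition~\ref{prp.dB}.

2. Uniqueness fails for canonical systems of larger size, linear or anti-linear. Multiplying a constant Hamiltonian $H$ by a positive number only rescales $x$. So the $4\times4$ Hamiltonians $\theta H\oplus(1-\theta)H$, $0<\theta<1$, all have trace one and the same Weyl function. In particular, the injectivity in Theorem~\ref{thm2} depends on the special structure of the $4\times4$ system \eqref{b5}.
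\end{remark*}

\subsection{Tridiagonalisation}
Let $a_n>0$ and $b_n\in\bbC$, $n\geq0$, be arbitrary sequences, and put $a_{-1}=1$. We say that $(B,\delta)$ \emph{has Jacobi parameters} $(a,b)$ if there is an orthonormal sequence $v_0=\delta,v_1,v_2,\dots$ in $\Dom B$ such that
\begin{equation}\label{b6}
Bv_n=a_nv_{n+1}+b_nv_n+a_{n-1}v_{n-1},\qquad v_{-1}=0.
\end{equation}
Such parameters exist precisely when $\nu$ has infinite support and finite moments. They are then obtained by orthonormalising $\delta,B\delta,B^2\delta,\dots$, as in \cite[Section~4]{PS2}. Define $\xi_n\in\bbC^2$ by
\begin{equation}\label{b7}
a_n\xi_{n+1}+b_n\xi_n+a_{n-1}\xi_{n-1}=0,\qquad n\geq0,
\end{equation}
starting from $\xi_{-1}=(0,-1)^T$ and $\xi_0=(1,0)^T$. Consider the step Hamiltonian
\begin{equation}\label{b8}
H=\frac{\xi_n\xi_n^*}{\abs{\xi_n}^2}\ \text{ on }(x_n,x_{n+1}),\qquad x_0=0,\quad x_{n+1}=x_n+\abs{\xi_n}^2.
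\end{equation}
It is defined on $(0,L)$, where $L=\sum_{n\geq0}\abs{\xi_n}^2\leq\infty$.

\begin{theorem}\label{thm3}
Let $B$, $\delta$, $H$ be as in Theorem~\ref{thm1}.
\begin{enumerate}[\rm (i)]
\item The pair $(B,\delta)$ has Jacobi parameters $(a,b)$ if and only if $H$ is given by \eqref{b8} on $(0,L)$.
\item If $L=\infty$, exactly one pair $(\nu,\psi)$ corresponds to the parameters $(a,b)$. If $L<\infty$, the map $(\nu,\psi)\mapsto H(L+\cdot)$ is a bijection from the set of spectral data with these parameters onto the set of all Hamiltonians.
\item In the situation of {\rm(i)}, the sequence $v_n$ is a basis of $\calH$ if and only if $L=\infty$ or the interval $(L,\infty)$ is indivisible.
\end{enumerate}
\end{theorem}

\subsection{Connection with earlier results}
For $\xi,\eta\in\bbC^2$ put $[\xi,\eta]=\xi^T\Omega\eta$. By \eqref{b7},
\begin{equation}\label{b9}
a_n[\xi_n,\xi_{n+1}]=1,\qquad n\geq-1.
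\end{equation}
If $B$ is bounded, then $\abs{\xi_n}\abs{\xi_{n+1}}\geq1/\norm{B}$ for $n\geq0$, so $L=\infty$ and we recover \cite[Theorem~3.1]{PS2}. In general, Beckermann and Castro Smirnova \cite{BC} proved that the condition $L=\infty$ (determinacy) is equivalent to the Jacobi matrix being proper. So $L=\infty$ is the case studied in \cite{ELY}.

The data $(\nu,\psi)$ and the use of hermitisation come from \cite{PS1}. Weyl matrices with the symmetries of \eqref{b3} appear in \cite{ELY} and in \cite{PS3}; the latter proves uniqueness within the class of Schr\"odinger operators with bounded complex potentials. Huhtanen and Per\"am\"aki \cite{HP} studied anti-linear Jacobi operators and the associated moment problem by means of biradial measures, which are not unique. Schm\"udgen \cite{Sch} describes the structure of unbounded anti-linear normal operators. The question raised in \cite{PS2} of a model for \emph{linear} complex symmetric operators is not addressed here.

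Several parts of our argument are adapted from the real theory. Formula \eqref{b8} is the complex version of the embedding in \cite{Kats}, and the existence of $H$ is proved by the usual compactness method \cite{Rem,Rom}. The plan of the uniqueness proof is that of de~Branges' ordering theorem \cite[Theorem~35]{dB}: one constructs two entire functions which cannot be large simultaneously, and shows by Carleman's method that one of them vanishes. In our setting these functions are matrices, and both can be large at the same point. The new ingredient that deals with this is Lemma~\ref{lma.carleman}.

\section{The direct problem}\label{sec.c}

In this section $H\not\equiv\Pi_2$, and $z,w$ are non-real.

\subsection{Green's identity and the Weyl solution}

\begin{lemma}\label{lma.green}
Let $\bO Y'=\bH h$ and $\bO Z'=\bH k$ with $Y,Z,h,k\in L^2(\bH)$. Then
\begin{equation}\label{c1}
\jap{h,Z}-\jap{Y,k}=-Z(0)^*\bO Y(0).
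\end{equation}
\end{lemma}
\begin{proof}
We have $(Z^*\bO Y)'=Z^*\bH h-k^*\bH Y$, so we must show that $Z^*\bO Y\to0$ at infinity. If $Y=(u,\ov{v})$ and $Z=(p,\ov{q})$, then $Z^*\bO Y=\ov{[p,v]}+[q,u]$. By \eqref{b4}, it suffices to prove that $[u,v]\to0$ whenever $\Omega\ov{u}'=Hf$ and $\Omega\ov{v}'=Hg$ with $u,v,f,g\in L^2(H)$.

Let $S$ be the matrix with columns $u,v$, and $F$ the matrix with columns $f,g$. The function $S^T\Omega S'=\ov{S^*HF}$ is integrable. In particular, $\det S=[u,v]$ has an integrable derivative, and so it has a limit at infinity. Suppose the limit is not zero. Then
\[
S^{-1}S'=(\det S)^{-1}\Omega^{-1}S^T\Omega S'
\]
is integrable near infinity. By Gronwall's inequality $S$ is bounded there, and hence so is $S^{-1}$. But $1=\Tr H\leq\norm{S^{-1}}^2\Tr(S^*HS)$, and $\Tr(S^*HS)$ is integrable. This is a contradiction.
\end{proof}

\begin{lemma}\label{lma.weyl}
The map $Y\mapsto Y^-(0)$ is a bijection from the space of $L^2(\bH)$-solutions of $\bO Y'=z\bH Y$ onto $\bbC^2$.
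\end{lemma}
\begin{proof}
If $Y^-(0)=0$, then \eqref{c1} with $Z=Y$ gives $\bH Y=0$. So $Y$ is constant and $h_{11}Y^+=0$ a.e. Since $H\not\equiv\Pi_2$, we get $Y=0$.

For each $l>0$, the solutions with $Y^-(l)=0$ form a two-dimensional space. Integrating $(Y^*\bO Y)'$, we see that they satisfy $2\abs{\Im z}\int_0^lY^*\bH Y\,\dd x\leq\abs{Y(0)}^2$. Choose two of them with orthonormal initial values, and let $l\to\infty$ along a sequence for which these values converge. The limits are two independent solutions in $L^2(\bH)$.
\end{proof}

This justifies \eqref{b5}. We write $\Psi(z)$ for the operator $c\mapsto\Psi(\cdot,z)c$ from $\bbC^2$ to $L^2(\bH)$, and treat other matrix functions in the same way. By \eqref{c1},
\begin{equation}\label{c2}
M_H(z)-M_H(w)^*=(z-\ov{w})\Psi(w)^*\Psi(z).
\end{equation}

\subsection{The resolvent}

\begin{lemma}\label{lma.res}
For every $h\in L^2(\bH)$, the problem
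\[
\bO Y'=\bH(zY+h),\qquad Y^-(0)=0
\]
has a unique solution $Y\in L^2(\bH)$. It satisfies $\norm{Y}\leq\norm{h}/\abs{\Im z}$ and $Y^+(0)=\Psi(\ov{z})^*h$, and $Y(x)$ depends continuously on $h$ for each $x$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lma.weyl}. The norm bound and the formula for $Y^+(0)$ follow from \eqref{c1} with $Z=Y$ and with $Z=\Psi(\ov{z})c$. If $h$ has compact support, take the solution of the equation that vanishes for large $x$ and subtract a suitable $\Psi(\cdot,z)c$. For such $h$, the identity $Y(x)=Y(0)-\bO\int_0^x\bH(zY+h)$ gives $\abs{Y(x)}\leq C(z)(1+\sqrt{x})\norm{h}$. The general case follows by approximation.
\end{proof}

We denote the value $Y(x)$ by $R(x,z)h$, and the class of $Y$ in $L^2(\bH)$ by $R(z)h$. The uniqueness of $Y$ gives
\begin{align}
R(x,z)&=R(x,w)\bigl(I+(z-w)R(z)\bigr),\label{c3}\\
\Psi(x,z)&=\Psi(x,w)+(z-w)R(x,z)\Psi(w),\label{c4}
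\end{align}
and \eqref{c1} gives $R(z)^*=R(\ov{z})$. Thus $R(z)$ satisfies the resolvent identity, its kernel and range do not depend on $z$, and its restriction to $(\Ker R)^\perp$ is the resolvent of a self-adjoint operator $\bB$. The domain of $\bB$ consists of all $Y\in L^2(\bH)$ with $Y^-(0)=0$ and $\bO Y'=\bH h$ for some $h\in L^2(\bH)$. Since $Y=R(z)(h-zY)$, the vector $\bB Y$ is the projection of $h$ onto $(\Ker R)^\perp$. By \eqref{b4} we conclude that
\[
(\Ker R)^\perp=\calH_H\oplus\ov{\calH_H},
\]
that $B_H$ is well defined, and that $\bB$ is its hermitisation. Hence $B_H$ is self-adjoint.

\subsection{Symmetries}
Let $\sigma=\diag(1,-1)$, and let $\kappa c=\epsilon\ov{c}$ for $c\in\bbC^2$. Put $\bs=\sigma\oplus\sigma$ and $\bk=\kappa\oplus\kappa$. Both maps commute with $\bH$, so they act on $L^2(\bH)$ as a unitary and an anti-unitary involution. Also $\bs\bO=-\bO\bs$ and $\bk\bO=\bO\bk$. By Lemma~\ref{lma.weyl},
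\begin{equation}\label{c5}
\bs\Psi(-z)=-\Psi(z)\sigma,\qquad \bk\Psi(\ov{z})=\Psi(z)\kappa,
\end{equation}
and these identities hold pointwise in $x$. By \eqref{c2}--\eqref{c4}, $M_H$ is a matrix Herglotz function with $M_H(\ov{z})=M_H(z)^*$. Therefore
\[
M_H(z)=A+Dz+\int_{\bbR}\Bigl(\frac1{t-z}-\frac{t}{1+t^2}\Bigr)\dd\Sigma(t),\qquad A=A^*,\quad D\geq0,\quad\Sigma\geq0.
\]
At $x=0$, \eqref{c5} gives $M_H(-z)=-\sigma M_H(z)\sigma$ and $M_H(z)=\epsilon M_H(z)^T\epsilon$. Since the representation is unique, $A$ is off-diagonal, $D$ is scalar, $\Sigma_{11}=\Sigma_{22}$ is even and $\Sigma_{12}$ is odd. Folding the integral onto $[0,\infty)$, we obtain \eqref{b3}. So $M_H\in\calN$.

\subsection{Regular points}

\begin{lemma}\label{lma.ind}
Let $\Omega\ov{u}'=Hf$ on an open interval.
\begin{enumerate}[\rm (i)]
\item If $H=\xi\xi^*/\abs{\xi}^2$ on this interval, with a constant $\xi$, then $\xi^*u$ is constant. If moreover the interval is unbounded and $u\in L^2(H)$, then $\xi^*u=0$.
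\item If $u$ has no zeros and $Hu=0$ a.e., then the interval is indivisible.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $\ov{u}'$ is a multiple of $\Omega\xi$, and $\xi^T\Omega\xi=0$. In (ii) we have $\ov{[u,u']}=u^*Hf=0$, so the line $\bbC u(x)$ does not depend on $x$. Then $H$ is the projection onto its orthogonal complement.
\end{proof}

Let $\calK\subset L^2(\bH)$ be the closed linear span of the ranges of all $\Psi(z)$. By \eqref{c4}, it is invariant under $R(z)$.

\begin{lemma}\label{lma.reg}
We have $\calK^\perp\subset\Ker R$. If $r$ is a regular point, then:
\begin{enumerate}[\rm (i)]
\item $\chi_{(0,r)}c\in\calK$ for all $c\in\bbC^4$;
\item $\norm{R(r,z)}\leq C\abs{z}$ and $\norm{\Psi(r,z)}\leq C\abs{z}^2$ for $\abs{\Im z}\geq1$;
\item $R(r,\ii y)h\to0$ as $y\to+\infty$, for every $h\in L^2(\bH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h\in\Ker R$, then $Y=R(\cdot,z)h$ satisfies $\bH Y=0$ and $\bO Y'=\bH h$. So Lemma~\ref{lma.ind}(ii) gives
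\begin{equation}\label{c6}
R(r,z)h=0\quad\text{for }h\in\Ker R\text{ and regular }r.
\end{equation}

Let $h\perp\calK$. By Lemma~\ref{lma.res}, $Y=R(\cdot,z)h$ vanishes at $0$. As the solution of a Cauchy problem, it extends to an entire function of $z$, locally uniformly in $x$. For compactly supported $k$, the function $\jap{R(z)h,k}$ is therefore entire. It is also the Cauchy transform of a finite complex measure, so it vanishes by Stieltjes inversion. Thus $h\in\Ker R$. Now \eqref{c6} gives $\int_0^r\bH h\,\dd x=\bO(Y(r)-Y(0))=0$, which proves (i).

Claim (ii) follows from \eqref{c3} and \eqref{c4} with $w=\ii$. By the spectral theorem, $I+(\ii y-\ii)R(\ii y)$ converges strongly to the projection onto $\Ker R$. Hence (iii) follows from \eqref{c3} and \eqref{c6}.
\end{proof}

\begin{lemma}\label{lma.first}
Let $H=\Pi_1$ on $(0,\ell)$, where $\ell$ is regular, and put $e_0=\ell^{-1/2}\chi_{(0,\ell)}(1,0)^T$. Then $\calK=\calH_H\oplus\ov{\calH_H}$, and $e_0$ is a cyclic unit vector for $B_H$. If $(\nu,\psi)$ is the spectral data of $(B_H,e_0)$, then $M_H=\ell^{-1}M_{\nu,\psi}$.
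\end{lemma}
\begin{proof}
Let $\Delta=\ell^{-1/2}\chi_{(0,\ell)}\binom{I}{0}$; this is the map of Section~\ref{sec.b3} for $\delta=e_0$. The function $Z(x)=\max(1-x/\ell,0)\binom{0}{\epsilon}$ satisfies $\bH Z=0$ and $\bO Z'=-\ell^{-1/2}\bH\Delta$. Applying Lemma~\ref{lma.res} to $\Psi-Z$, we find
\[
\Psi(z)=\ell^{-1/2}R(z)\Delta.
\]
Hence $\calK\subset(\Ker R)^\perp$. By Lemma~\ref{lma.reg}, equality holds and $\Ran\Delta\subset\calK$. So $e_0$ belongs to $\calH_H$ and is cyclic. Finally, $\Psi^+=M_H$ on $(0,\ell)$, and so $\Delta^*\Psi(z)=\ell^{1/2}M_H(z)$. It remains to use \eqref{b2}.
\end{proof}

\section{Existence of the Hamiltonian}\label{sec.d}

\subsection{Step Hamiltonians}
Here we allow the initial values $\xi_{-1}=(0,-\ell^{-1/2})^T$ and $\xi_0=(\ell^{1/2},0)^T$ in \eqref{b7}, with any $\ell>0$. Identity \eqref{b9} remains valid. For $H$ as in \eqref{b8}, the functions
\[
e_n=\chi_{(x_n,x_{n+1})}\,\xi_n/\abs{\xi_n}^2,\qquad n\geq0,
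\]
are orthonormal in $L^2(H)$. We put $e_{-1}=0$.

\begin{lemma}\label{lma.step}
Suppose that \eqref{b7} holds for $0\leq n<N$ and \eqref{b8} holds for $0\leq n\leq N$. Then
\[
(e_n,\ a_ne_{n+1}+b_ne_n+a_{n-1}e_{n-1})\in\Gamma_H,\qquad 0\leq n<N.
\]
The same is true if $x_{N+1}$ is replaced by $\infty$ and $e_N$ by $0$.
\end{lemma}
\begin{proof}
Let $u$ be continuous and affine between the nodes $x_k$, with
\[
\Omega\ov{u(x_n)}=a_{n-1}\xi_{n-1},\qquad \Omega\ov{u(x_{n+1})}=-a_n\xi_{n+1},
\]
and with $u=0$ at the other nodes and beyond $x_{n+2}$. If $x_{n+2}=\infty$, take $u$ constant beyond $x_{n+1}$. By \eqref{b9}, $\xi_n^*u=1$ on $(x_n,x_{n+1})$, and $Hu=0$ elsewhere. So $u$ represents $e_n$. Clearly $u_2(0)=0$. By \eqref{b7}, $\Omega\ov{u}'=a_ne_{n+1}+b_ne_n+a_{n-1}e_{n-1}$, and $He_k=e_k$.
\end{proof}

\begin{lemma}\label{lma.finite}
Let $\nu$ have finite support and total mass $1/\ell>0$, and let $\abs{\psi}\leq1$. Then $M_{\nu,\psi}=M_H$ for some Hamiltonian with $H=\Pi_1$ on $(0,\ell)$.
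\end{lemma}
\begin{proof}
The model operator $\calB$ for $(\ell\nu,\psi)$ acts in a space of finite dimension $N$. Orthonormalise $\mathbf 1,\calB\mathbf 1,\dots,\calB^{N-1}\mathbf 1$. Since $\calB$ is symmetric, the resulting basis satisfies \eqref{b6} with $v_N=0$, and the phases can be chosen so that $a_0,\dots,a_{N-2}>0$. Put $a_{N-1}=1$ and define $H$ by \eqref{b8} for $n\leq N$, with $x_{N+1}$ replaced by $\infty$. By Lemmas~\ref{lma.ind}(i) and~\ref{lma.step}, $e_0,\dots,e_{N-1}$ is a basis of $\calH_H$, and $(B_H,e_0)$ is unitarily equivalent to $(\calB,\mathbf 1)$. The point $x_1=\ell$ is regular by \eqref{b9}, so Lemma~\ref{lma.first} applies.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lma.cont}
Let $H_n\to H$, where $H_n\not\equiv\Pi_2$. If $M_{H_n}(\ii)$ is bounded, then $H\not\equiv\Pi_2$. If $H\not\equiv\Pi_2$, then $M_{H_n}\to M_H$.
\end{lemma}
\begin{proof}
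Fix $z\notin\bbR$. Let $Y_n\in L^2(\bH_n)$ solve $\bO Y_n'=z\bH_nY_n$, and suppose that $Y_n(0)$ converges. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, $Y_n$ converges locally uniformly to a solution of $\bO Y'=z\bH Y$. By \eqref{c1}, $2\abs{\Im z}\int_0^lY_n^*\bH_nY_n\,\dd x\leq\abs{Y_n(0)}^2$ for all $l$. Passing to the limit, we get $Y\in L^2(\bH)$.

Hence every limit point $M$ of $M_{H_n}(z)$ yields an $L^2(\bH)$-solution with the initial value $\binom{M}{\epsilon}$. This is impossible for $H\equiv\Pi_2$, since then $Y^-$ is constant and $Y^*\bH Y=\abs{Y^-}^2$. So $H\not\equiv\Pi_2$ and $M=M_H(z)$. If $M_{H_n}(z)$ is unbounded, then after normalisation we obtain a non-zero $L^2(\bH)$-solution with $Y^-(0)=0$, and $H\equiv\Pi_2$ by Lemma~\ref{lma.weyl}. This proves both claims, because pointwise convergence of Herglotz functions is locally uniform.
\end{proof}

\begin{proposition}\label{prp.exist}
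Every $M\in\calN$ is the Weyl function of a Hamiltonian $H\not\equiv\Pi_2$. If $M=M_{\nu,\psi}$ with a probability measure $\nu$, then one can take $H=\Pi_1$ on $(0,1)$.
\end{proposition}
\begin{proof}
The functions $M_{\nu,\psi}$ with finitely supported $\nu\neq0$ form a convex cone. Let $\calN_0$ be its closure. It contains $M_{\nu,\psi}$ for every finite $\nu$. Indeed, one can split $[0,\infty)$ into finitely many short intervals and a tail, and on each piece replace $\nu$ by an atom of the same mass and $\psi$ by its mean value. This approximation preserves the total mass.

An atom at $s=n$ of mass $\beta n^2$ with $\psi=0$ gives $\beta zI$ in the limit $n\to\infty$. An atom of mass $\abs{\alpha}n$ with $\psi=\alpha/\abs{\alpha}$ gives the constant $\widehat{\alpha}\epsilon$. So $\calN_0$ contains all functions \eqref{b3} with compactly supported $\nu$, and by truncation it contains $\calN$. Both claims now follow from Lemmas~\ref{lma.finite} and~\ref{lma.cont} and the compactness of the set of Hamiltonians.
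\end{proof}

\section{Two lemmas on entire matrix functions}\label{sec.e}

\subsection{The class $\calQ$}
We write $s_1(A)=\norm{A}\geq s_2(A)$ for the singular values of a $2\times2$ matrix $A$. Let $\calQ$ be the class of entire $2\times2$ matrix functions satisfying
\begin{equation}\label{e1}
\sigma f(-z)=f(z)\sigma,\qquad \kappa f(\ov{z})=f(z)\kappa.
\end{equation}
With the notation $\phi^\#(z)=\ov{\phi(\ov{z})}$, these are the functions
\[
f=\begin{pmatrix}\phi^{\ee}&\phi^{\oo}\\ (\phi^{\oo})^\#&(\phi^{\ee})^\#\end{pmatrix},\qquad \phi^{\ee}\text{ even},\quad\phi^{\oo}\text{ odd}.
\]
On the imaginary axis the second row equals $(-\ov{\phi^{\oo}},\ov{\phi^{\ee}})$, so there $f$ is a multiple of a unitary matrix. Thus, for $y\in\bbR$,
\begin{equation}\label{e2}
s_j(f(-z))=s_j(f(z)),\qquad s_1(f(\ii y))^2=s_2(f(\ii y))^2=\det f(\ii y).
\end{equation}
For polynomials, the positivity of this determinant on the imaginary axis is the idea behind \cite[Lemma~4.1]{PS2}. For $f,g\in\calQ$ we put
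\[
\mu_{f,g}(z)=\max\Bigl\{\min\bigl(s_1(f(z)),s_2(g(z))\bigr),\ \min\bigl(s_2(f(z)),s_1(g(z))\bigr)\Bigr\}.
\]

\subsection{Carleman's method for singular values}

\begin{lemma}\label{lma.carleman}
Let $f,g\in\calQ$ be of exponential type, and let one of them be of type zero. If $\mu_{f,g}(z)\leq1$ for $\abs{\Im z}\geq1$, then $f$ or $g$ is constant.
\end{lemma}

The second symmetry in \eqref{e1} cannot be dropped, as $f=g=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ shows. We use it to glue the two singular values along the imaginary axis. The glued function need not be subharmonic, but it still satisfies Carleman's differential inequality. The last step is the planar form of the product estimate of Alt, Caffarelli and Friedman \cite{ACF}.

\begin{proof}
Suppose that neither function is constant. We work in the coordinates $z=\ee^{t+\ii\theta}$, and $\nabla$ and the Laplacian $\nabla^2$ refer to $(t,\theta)$.

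\emph{Step 1: a differential inequality.}
The functions $v_j=\log^+s_j(f)$ are locally Lipschitz, and $v_1\geq v_2\geq0$. Both
\[
v_1=\max(0,\log\norm{f})\quad\text{and}\quad v_1+v_2=\max(0,\log\norm{f},\log\abs{\det f})
\]
are subharmonic. The mollifications $\tilde v_j$ inherit these properties, and so
\[
\tilde v_1\nabla^2\tilde v_1+\tilde v_2\nabla^2\tilde v_2=(\tilde v_1-\tilde v_2)\nabla^2\tilde v_1+\tilde v_2\nabla^2(\tilde v_1+\tilde v_2)\geq0.
\]
Removing the mollification, we obtain in the sense of distributions
\begin{equation}\label{e3}
\nabla^2(v_1^2+v_2^2)\geq2\bigl(\abs{\nabla v_1}^2+\abs{\nabla v_2}^2\bigr).
\end{equation}
The same holds for $g$.

\emph{Step 2: gluing.}
Define
\[
w_f=\begin{cases}\log^+s_1(f),&\cos\theta\geq0,\\ \log^+s_2(f),&\cos\theta\leq0,\end{cases}
\qquad
w_g=\begin{cases}\log^+s_2(g),&\cos\theta\geq0,\\ \log^+s_1(g),&\cos\theta\leq0.\end{cases}
\]
By \eqref{e2}, these functions are well defined and locally Lipschitz. By hypothesis,
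\begin{equation}\label{e4}
w_fw_g=0\quad\text{if }\ee^t\abs{\sin\theta}\geq1.
\end{equation}
Below $\norm{\cdot}_2$ is the norm in $L^2(0,2\pi)$ with respect to $\theta$. Put $D_f(t)=\norm{w_f}_2^2$. Since $v_1$ and $v_2$ are $\pi$-periodic in $\theta$,
\[
2D_f=\norm{v_1}_2^2+\norm{v_2}_2^2,\qquad 2\norm{\nabla w_f}_2^2=\norm{\nabla v_1}_2^2+\norm{\nabla v_2}_2^2.
\]
Integrating \eqref{e3} in $\theta$, we therefore get, in the sense of distributions,
\begin{equation}\label{e5}
D_f''\geq2\norm{\partial_tw_f}_2^2+2\norm{\partial_\theta w_f}_2^2.
\end{equation}
In particular $D_f$ is convex; let $D_f'$ denote its right derivative. The maximum of $v_1$ on $\abs{z}=r$ tends to infinity with $r$, and it is at most three times the mean of $v_1$ on $\abs{z}=2r$. So $D_f\to\infty$. The same applies to $D_g=\norm{w_g}_2^2$. Fix $t_0\geq\log4$ such that $D_f,D_g,D_f',D_g'$ are positive on $[t_0,\infty)$.

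Put $\lambda_f(t)=\norm{\partial_\theta w_f}_2/\norm{w_f}_2$. For a.e.\ $t\geq t_0$, the right-hand side of \eqref{e5} is at least $4\lambda_f\norm{\partial_tw_f}_2\norm{w_f}_2\geq2\lambda_fD_f'$. Thus the non-decreasing function $\log D_f'$ has derivative at least $2\lambda_f$ a.e., and
\begin{equation}\label{e6}
D_f'(t)\geq D_f'(t_0)\exp\Bigl(2\int_{t_0}^t\lambda_f\Bigr).
\end{equation}
The same holds for $g$.

\emph{Step 3: counting angles.}
Let $m_f(t)$ be the measure of $\{\theta\in[0,2\pi):w_f>0\}$, and define $m_g$ likewise. By \eqref{e4},
\[
m_f+m_g\leq2\pi+4\arcsin\ee^{-t}\leq2\pi(1+\ee^{-t}).
\]
If $m_f<2\pi$, then Wirtinger's inequality on each arc of $\{w_f>0\}$ gives $\lambda_f\geq\pi/m_f$, and similarly for $g$. So if both measures are less than $2\pi$, then
\[
\lambda_f+\lambda_g\geq\frac{4\pi}{m_f+m_g}\geq2-2\ee^{-t}.
\]
If one of them equals $2\pi$, the other is at most $2\pi\ee^{-t}$, and $\lambda_f+\lambda_g\geq\ee^t/2\geq2$. By convexity and \eqref{e6},
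\[
D_f(t+1)D_g(t+1)\geq D_f'(t)D_g'(t)\geq c\,\ee^{4t},\qquad t\geq t_0,
\]
with $c>0$. But the growth assumptions give $D_fD_g=o(\ee^{4t})$, a contradiction.
\end{proof}

\subsection{A vanishing lemma}
An analytic function is of \emph{bounded type} in a domain if it is a quotient of two bounded analytic functions there. Let $\phi\not\equiv0$ be an entire function of exponential type which is of bounded type in $\Im z>1$. Then $\int\log^+\abs{\phi(t+\ii)}(1+t^2)^{-1}\dd t<\infty$, i.e.\ $\phi(\cdot+\ii)$ belongs to the Cartwright class. The indicator of such a function equals $\tau_\pm\abs{\sin\theta}$ in the upper and lower half-planes, and the numbers $\tau_\pm$ add under multiplication; see \cite[Lecture~16]{Lev}. Consequently, for functions of this kind that are even or odd, the exponential type $\tau$ satisfies
\begin{equation}\label{e7}
\tau(\phi)=\limsup_{y\to+\infty}\frac{\log\abs{\phi(\ii y)}}{y},\qquad \tau(\phi_1\phi_2)=\tau(\phi_1)+\tau(\phi_2).
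\end{equation}

\begin{lemma}\label{lma.vanish}
Let $f,g\in\calQ$ be of exponential type, with entries of bounded type in $\Im z>1$. Suppose that $\mu_{f,g}(z)\leq C\abs{z}$ for $\abs{\Im z}\geq1$, and that $\mu_{f,g}(\ii y)\to0$ as $y\to+\infty$. Then $f\equiv0$ or $g\equiv0$.
\end{lemma}
\begin{proof}
Suppose that neither function vanishes identically, and let $\tau_f,\tau_g$ be their exponential types. By \eqref{e7} applied to the entries, $\tau_f=\limsup y^{-1}\log\norm{f(\ii y)}$. By \eqref{e2}, the even function $\det f$ is non-zero and has type $2\tau_f$. The same holds for $g$. Moreover,
\begin{equation}\label{e8}
\min(\norm{f(\ii y)},\norm{g(\ii y)})=\mu_{f,g}(\ii y)\to0.
\end{equation}
Hence $\det f(\ii y)\det g(\ii y)\leq\max(\norm{f(\ii y)},\norm{g(\ii y)})^2$ for large $y$. Now \eqref{e7} gives $\tau_f+\tau_g\leq\max(\tau_f,\tau_g)$, so one of the types is zero.

For $c>0$, the function $\tilde f(z)=c\,(f(z)-f(0))\epsilon/z$ belongs to $\calQ$, and
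\[
s_j(\tilde f(z))\leq c\bigl(s_j(f(z))+\norm{f(0)}\bigr)/\abs{z}.
\]
Define $\tilde g$ in the same way. For small $c$, Lemma~\ref{lma.carleman} applies to $\tilde f$ and $\tilde g$. So one of the original functions, say $f$, is a non-zero polynomial. Then \eqref{e8} forces $g(\ii y)\to0$ as $y\to+\infty$, and by parity also as $y\to-\infty$. Thus $\tau_g=0$, and the Phragm\'en--Lindel\"of principle gives $g\equiv0$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}\label{sec.f}

\subsection{An ordering theorem}

\begin{proposition}\label{prp.order}
Let $H_1,H_2\not\equiv\Pi_2$ have the same Weyl function $M$, and put $A_j(x)=\int_0^xH_j$. If $r_j$ is a regular point of $H_j$, $j=1,2$, then $A_1(r_1)\leq A_2(r_2)$ or $A_2(r_2)\leq A_1(r_1)$.
\end{proposition}
\begin{proof}
We attach the index $j$ to the objects of Section~\ref{sec.c} built from $H_j$.

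\emph{Step 1: a common space.}
By \eqref{c2}, the map $\Psi_1(z)c\mapsto\Psi_2(z)c$ extends to a unitary operator from $\calK_1$ onto $\calK_2$. By \eqref{c4} it intertwines $R_1(z)$ and $R_2(z)$, and by \eqref{c5} it commutes with $\bs$ and $\bk$. We use it to identify the two spaces, and write simply $\calK$, $\Psi(z)$, $R(z)$. The pointwise values $\Psi_j(x,z)$ and $R_j(x,z)$ still depend on $j$.

By Lemma~\ref{lma.reg}(i), the formula $X_jc=\chi_{(0,r_j)}c\in\calK_j$ defines an operator $X_j:\bbC^4\to\calK$. For $h\in\calK_j$ we have $X_j^*h=\int_0^{r_j}\bH_jh\,\dd x$.

\emph{Step 2: two entire functions.}
For $k=1,2$, let $N_k(x,z)$ be the $4\times4$ solution of $\bO N'=z\bH_kN$ on $[0,r_k]$ with $N(r_k)=I$, extended by zero for $x>r_k$. It is entire in $z$ and satisfies $\norm{N_k(x,z)}\leq\ee^{r_k\abs{z}}$, as well as
\begin{equation}\label{f1}
N_k(0)=X_k,\qquad \bs N_k(-z)=N_k(z)\bs,\qquad \bk N_k(\ov{z})=N_k(z)\bk.
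\end{equation}
Let $z\notin\bbR$. The function $Y_k(x,z)=z^{-1}\chi_{[0,r_k]}(x)(N_k(x,z)-I)$ is absolutely continuous in $x$ and solves $\bO Y_k'=\bH_k(zY_k+X_k)$. Put $F_k(z)=\epsilon Y_k^-(0,z)$, a $2\times4$ matrix, and define
\[
Y_{jk}(x,z)=R_j(x,z)X_k+\Psi_j(x,z)F_k(z),\qquad j,k\in\{1,2\}.
\]
By Lemma~\ref{lma.res}, $Y_{kk}=Y_k$. As an operator from $\bbC^4$ to $\calK$, the function $Y_{jk}$ equals $R(z)X_k+\Psi(z)F_k(z)$, which does not depend on $j$. Hence $zY_{jk}+X_k=N_k(z)$ for both values of $j$. In particular $N_k(z)$ maps into $\calK$, and by continuity this is also true for real $z$. The initial value
\[
Y_{jk}(0,z)=\begin{pmatrix}\Psi(\ov{z})^*X_k+M(z)F_k(z)\\ \epsilon F_k(z)\end{pmatrix}
\]
does not depend on $j$ either. Integrating $\bO Y_{jk}'=\bH_j(zY_{jk}+X_k)$ over $(0,r_j)$, we obtain
\[
\bO Y_{jk}(r_j,z)=\bO Y_k(0,z)+X_j^*N_k(z).
\]
For $j=k$ the left-hand side is zero. Subtracting this case from the general one gives
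\begin{equation}\label{f2}
E_{jk}(z):=(X_j-X_k)^*N_k(z)=G_{jk}(z)+P_j(z)F_k(z),\qquad z\notin\bbR,
\end{equation}
where $G_{jk}(z)=\bO R_j(r_j,z)X_k$ and $P_j(z)=\bO\Psi_j(r_j,z)$. In particular,
\begin{equation}\label{f3}
P_kF_k=-G_{kk}.
\end{equation}
By its definition, the $4\times4$ function $E_{jk}$ is entire and of exponential type. By \eqref{f1}, its four $2\times2$ blocks belong to $\calQ$.

\emph{Step 3: one of $E_{21}$, $E_{12}$ vanishes.}
Put $\rho(z)=\max_{j,k}\norm{G_{jk}(z)}$. By Lemma~\ref{lma.reg}, we have $\rho(z)\leq C\abs{z}$ and $\norm{P_j(z)}\leq C\abs{z}^2$ for $\abs{\Im z}\geq1$, and $\rho(\ii y)\to0$ as $y\to+\infty$. So the entries of $G_{jk}$ and $P_j$ are of bounded type in $\Im z>1$. The matrix $P_k(z)$ has rank two, because $\Psi_k(0,z)$ does. Solving \eqref{f3} by Cramer's rule, we see that the entries of $F_k$ are of bounded type in $\Im z>1$. By \eqref{f2}, so are the entries of $E_{jk}$.

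Let $f$ be any block of $E_{21}$ and $g$ any block of $E_{12}$. By \eqref{f2} and \eqref{f3}, there are $2\times2$ blocks $p_j$ of $P_j$ and $q_j$ of $F_j$ such that
\[
\norm{f-p_2q_1}\leq\rho,\quad \norm{g-p_1q_2}\leq\rho,\quad \norm{p_1q_1}\leq\rho,\quad\norm{p_2q_2}\leq\rho.
\]
For arbitrary $2\times2$ matrices one has
\[
s_2(p_2q_1)\,s_1(p_1q_2)\leq\norm{p_1q_1}\,\norm{p_2q_2}.
\]
Indeed, by continuity we may assume that $q_1$ and $q_2$ are invertible. With $S=q_2^{-1}q_1$ we then have $s_2(p_2q_1)\leq\norm{p_2q_2}s_2(S)$ and $s_1(p_1q_2)\leq\norm{p_1q_1}/s_2(S)$.

Thus one of the numbers $s_2(p_2q_1)$, $s_1(p_1q_2)$ is at most $\rho$, and so $\min(s_2(f),s_1(g))\leq2\rho$. Exchanging the roles of the two systems, we get $\mu_{f,g}\leq2\rho$. By Lemma~\ref{lma.vanish}, $f\equiv0$ or $g\equiv0$. Since the blocks were arbitrary, $E_{21}\equiv0$ or $E_{12}\equiv0$.

\emph{Step 4: conclusion.}
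Suppose that $E_{21}\equiv0$. At $z=0$ this reads $X_1^*X_1=X_2^*X_1$. By the Cauchy--Schwarz inequality, $\norm{X_1c}\leq\norm{X_2c}$ for all $c\in\bbC^4$. That is, $\int_0^{r_1}\bH_1\leq\int_0^{r_2}\bH_2$, and so $A_1(r_1)\leq A_2(r_2)$. The other case is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
The map takes values in $\calN$ by Section~\ref{sec.c}. It is onto by Proposition~\ref{prp.exist} and continuous by Lemma~\ref{lma.cont}. Let us prove that it is injective.

Let $M_{H_1}=M_{H_2}$. Denote by $\Lambda_j$ the closed set consisting of $0$ and the regular points of $H_j$. Since $\Tr A_j(x)=x$, Proposition~\ref{prp.order} shows that for $j\neq k$,
\begin{equation}\label{f4}
r\in\Lambda_j,\quad r'\in\Lambda_k,\quad r\leq r'\quad\Longrightarrow\quad A_j(r)\leq A_k(r').
\end{equation}
We may assume that $l:=\sup\Lambda_1\leq\sup\Lambda_2$. Let $r\in\Lambda_j$ with $r\leq l$, and let $k$ be the other index. We claim that $A_j(r)=A_k(r)$. If $r\in\Lambda_k$, this follows from \eqref{f4}. Otherwise $r$ lies in a bounded interval $(r_-,r_+)$ with endpoints in $\Lambda_k$, on which $H_k$ is a constant rank one projection $\Pi$. By \eqref{f4},
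\[
0\leq A_j(r)-A_k(r_-)\leq(r_+-r_-)\Pi.
\]
So the middle term is a multiple of $\Pi$. Taking the trace, we see that it equals $(r-r_-)\Pi$, and the claim follows. On each component of $(0,l)\setminus(\Lambda_1\cup\Lambda_2)$ both $A_1$ and $A_2$ are affine, and they agree at the endpoints. Hence $H_1=H_2$ on $(0,l)$.

Suppose that $l<\infty$, and fix $z\notin\bbR$. By \eqref{b5}, $\Psi_1=\Psi_2$ on $[0,l]$. The interval $(l,\infty)$ is indivisible for $H_1$, so $\bH_1\Psi_1=0$ there by Lemma~\ref{lma.ind}(i). By \eqref{c2}, $\Psi_1(z)c$ and $\Psi_2(z)c$ have equal norms. Therefore $\bH_2\Psi_2=0$ on $(l,\infty)$ as well, and both solutions are equal to the same non-zero constant on this interval. So $H_1$ and $H_2$ annihilate a common non-zero vector of $\bbC^2$ on $(l,\infty)$. Having trace one, they coincide there. This proves injectivity.

Finally, let $M_{H_n}\to M_H$. By Lemma~\ref{lma.cont} and injectivity, $H$ is the only limit point of the sequence $H_n$. By compactness, $H_n\to H$. \qed

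\subsection{Proof of Theorem~\ref{thm1}}
The converse statement is contained in Lemma~\ref{lma.first}. Let $(\nu,\psi)$ be the spectral data of $(B,\delta)$. By Proposition~\ref{prp.exist}, $M_{\nu,\psi}=M_H$ for some $H$ that equals $\Pi_1$ on $(0,1)$. The constant Hamiltonian $\Pi_1$ has Weyl function zero, so $H=\Pi_1$ on $(0,\ell)$ for some regular point $\ell\geq1$. By Lemma~\ref{lma.first}, the total mass of $\nu$ is $1/\ell$. Hence $\ell=1$, the Hamiltonian $H$ is normalised, and $(B_H,e_0)$ has the spectral data $(\nu,\psi)$. Proposition~\ref{prp.model} now provides $V$.

Any normalised $H$ with the stated properties satisfies $M_H=M_{\nu,\psi}$, again by Lemma~\ref{lma.first}. So $H$ is unique by Theorem~\ref{thm2}. \qed

\subsection{Proof of Theorem~\ref{thm3}}
We identify $(B,\delta)$ with $(B_H,e_0)$. By Lemmas~\ref{lma.reg}(i) and~\ref{lma.first},
\begin{equation}\label{f5}
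\chi_{(0,r)}c\in\calH_H\quad\text{for all regular }r\text{ and all }c\in\bbC^2.
\end{equation}

(i) If $H$ is given by \eqref{b8} on $(0,L)$, then \eqref{b6} holds with $v_n=e_n$ by Lemma~\ref{lma.step}. Conversely, assume \eqref{b6}. We show by induction that \eqref{b8} holds on $(0,x_{n+1})$ and that $v_k=e_k$ for $k\leq n$. This is true for $n=0$; suppose it is true for some $n$.

Since $e_n\in\Dom B_H$, it has a representative $u$ as in \eqref{b1}. We have $\xi_n^*u(x_{n+1})=1$, and $Hu=0$ on $(x_{n+1},\infty)$. By Lemma~\ref{lma.ind}(ii), there is an indivisible interval $(x_{n+1},x')$; take $x'$ maximal. On this interval $H=\eta\eta^*/\abs{\eta}^2$, where $\eta^*u(x_{n+1})=0$. Hence $[\xi_n,\eta]\neq0$. Also $x'<\infty$, since otherwise $\calH_H$ would be finite-dimensional by Lemma~\ref{lma.ind}(i). Scale $\eta$ so that
\[
\abs{\eta}^2=x'-x_{n+1},\qquad a':=1/[\xi_n,\eta]>0.
\]
By \eqref{b9}, $[\xi_n,a'\eta+a_{n-1}\xi_{n-1}]=0$. So $a'\eta+b'\xi_n+a_{n-1}\xi_{n-1}=0$ for some $b'\in\bbC$. The points $x_{n+1}$ and $x'$ are regular, so $e'=\chi_{(x_{n+1},x')}\eta/\abs{\eta}^2$ belongs to $\calH_H$ by \eqref{f5}. Lemma~\ref{lma.step} now gives
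\[
B_He_n=a'e'+b'e_n+a_{n-1}e_{n-1}.
\]
Comparing with \eqref{b6}, we find $b'=b_n$, $a'=a_n$ and $e'=v_{n+1}$. Then $\eta=\xi_{n+1}$, and the induction is complete.

(ii) By \eqref{b9}, any Hamiltonian that is given by \eqref{b8} on $(0,L)$ is normalised. So the claim follows from (i) and Theorem~\ref{thm1}.

(iii) By Lemma~\ref{lma.ind}(i), for $u\in\Dom B_H$ the function $\chi_{(0,L)}u$ lies in the closed span of the $e_n$. If $L=\infty$ or $(L,\infty)$ is indivisible, then $u=\chi_{(0,L)}u$ in $L^2(H)$, and the $e_n$ form a basis. Otherwise there is a regular point $r>L$. For a suitable $c$, the vector in \eqref{f5} has a non-zero part on $(L,r)$, and so it is not in the closed span of the $e_n$. \qed

\section{Example}\label{sec.g}

We end with spectral data for which no Jacobi parameters exist. Let $\omega\in\bbC$, $\gamma>0$ and $k=(1+\abs{\omega}^2+\gamma^2)^{-1}$.

\begin{proposition}
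The normalised Hamiltonian corresponding to
\[
\dd\nu(s)=\frac{\gamma}{\pi}\left(\frac1{(s-\abs{\omega})^2+\gamma^2}+\frac1{(s+\abs{\omega})^2+\gamma^2}\right)\dd s,\qquad
\psi(s)=\frac{2\omega s}{s^2+\abs{\omega}^2+\gamma^2}
\]
is given for $x>1$ by
\[
H(x)=k\begin{pmatrix}\abs{\omega}^2+\gamma^2&-\omega\\-\ov{\omega}&1\end{pmatrix}.
\]
\end{proposition}
\begin{proof}
Let $H$ be this Hamiltonian and let $\Im z>0$. Put $T=\widehat{\omega}\epsilon-\ii\gamma I$ and $Y_0=\binom{I}{\epsilon T}$. For $x>1$ one checks that $\bH Y_0=\ii k\gamma\,\bO Y_0$. So the square integrable solutions on $(1,\infty)$ are $\ee^{\ii k\gamma zx}Y_0c$ with $c\in\bbC^2$. Solving \eqref{b5} on $(0,1)$, we find $\Psi^+(1,z)=M_H$ and $\Psi^-(1,z)=\epsilon(I+zM_H)$. Hence $I+zM_H=TM_H$, that is,
\[
M_H(z)=\begin{pmatrix}-z-\ii\gamma&\omega\\ \ov{\omega}&-z-\ii\gamma\end{pmatrix}^{-1}.
\]
Stieltjes inversion in \eqref{b2} gives the stated $\nu$ and $\psi$.
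\end{proof}

Here even the first moment of $\nu$ is infinite, so $e_0\notin\Dom B_H$.

\end{document}
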